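\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\Grp}{\mathrm{Grp}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\RBG}{\mathrm{RBG}}
\newcommand{\RBL}{\mathrm{RBL}}
\newcommand{\SB}{\mathrm{SB}}
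\newcommand{\PL}{\mathrm{PL}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\DI}{\mathrm{DI}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmC}{\mathrm{C}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Homotopy Rota-Baxter groups]{Homotopy theory of Rota-Baxter groups and integration of homotopy Rota-Baxter Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simplicial Rota-Baxter groups are shown to model pairs of maps between pointed connected spaces whose homotopy equalizer is contractible. Parallel descriptions hold for skew braces, Rota-Baxter Lie algebras of nonzero weight and post-Lie algebras. It follows that connected homotopy Rota-Baxter Lie algebras of weight one over $\QQ$ are exactly the rational homotopy types of connected simplicial Rota-Baxter groups, and that the Quillen cohomology of a Rota-Baxter group is computed by a mapping cone. Up to homotopy, a compact simple Lie group carries only two Rota-Baxter operators, whereas its completion at any large prime carries uncountably many.
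\end{abstract}

\subjclass[2020]{17B38, 55P62, 18N70, 16T25, 55R35}

\keywords{homotopy Rota-Baxter Lie algebra, $p$-compact group, Quillen cohomology, rational homotopy theory, Rota-Baxter group, simplicial group, skew brace}

\maketitle

\tableofcontents

\section*{Introduction}

Two classical theorems give the homotopy theory of groups and Lie algebras its geometric meaning. By Kan \cite{Kan}, simplicial groups describe pointed connected spaces. By Quillen \cite{Q69}, connected differential graded (dg) Lie algebras over $\QQ$ describe simply connected rational spaces. So a connected rational $L_\infty$-algebra can be integrated to a group, and this group is a loop space.

For a richer algebraic structure, a minimal model of its operad supplies the equations of the homotopy version. It does not say which geometric objects these equations describe, nor whether their solutions can be integrated. To answer these questions one needs a homotopy theory for the corresponding structure on groups, and that structure is not governed by a linear operad.

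We answer both questions for Rota-Baxter operators of nonzero weight. These operators go back to Baxter \cite{Bax}, and they entered Lie theory through the classical Yang--Baxter equation \cite{STS}. Their homotopy versions were studied by Tang, Bai, Guo and Sheng \cite{TBGS} and by Lazarev, Sheng and Tang \cite{LST}. The minimal model was found by Wang and Zhou \cite{WZ} in the associative case and by Chen, Wang and Zhou \cite{CWZ} in the Lie case. On the group side, Guo, Lang and Sheng \cite{GLS} introduced Rota-Baxter groups, and Bardakov and Gubarev \cite{BG} related them to skew braces \cite{GV}, which govern set-theoretic solutions of the Yang--Baxter equation. Ordinary Rota-Baxter Lie algebras have been integrated locally \cite{JSZ}, formally \cite{GKST} and, under suitable conditions, to algebraic groups \cite{BGW}. Operators on Lie $2$-groups are treated in \cite{LW}. As far as we know, neither the homotopy theory of Rota-Baxter groups nor an integration of general homotopy Rota-Baxter Lie algebras has been described.

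The first main result is the Rota-Baxter counterpart of Kan's theorem.

\begin{thmA}[Theorem~\ref{thm:main} and Corollary~\ref{cor:spaces}]\label{A}
The $\infty$-category of simplicial Rota-Baxter groups is equivalent to that of pairs of maps $f,g\colon Y\to X$ of pointed connected spaces for which
$$\Eq(f,g)=\{(y,\gamma)\mid y\in Y,\ \gamma \text{ a path from } f(y) \text{ to } g(y)\}$$
is contractible. The $\infty$-category of simplicial skew braces is equivalent to that of maps $X\to Y$ of pointed connected spaces equipped with two sections whose homotopy pullback $Y\times_XY$ is contractible. The Lie analogues hold for Rota-Baxter Lie algebras of weight one and for post-Lie algebras.
\end{thmA}

The underlying group is $\Omega X$, the descendent group is $\Omega Y$, and the operator is $\Omega g\circ\delta^{-1}$, where $\delta=\Omega f\cdot(\Omega g)^{-1}$. For discrete groups this dictionary is well known. The content of Theorem~\ref{A} is that a map $\delta$ which is only a weak equivalence can be made bijective without changing the homotopy theory. This is not formal. The analogous statement for rings is the stable flatness of a Cohn localization \cite{NR,Dwy}, which can fail, and we borrow the general strategy from that setting. We build free objects by attaching cells and show that no cell ever creates a relation. For groups this rests on the absence of periodic conjugacy classes, a property which survives each attachment.

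The second main result is the Rota-Baxter counterpart of Quillen's theorem.

\begin{thmA}[Theorems~\ref{thm:integration} and~\ref{thm:nilpotent}]\label{B}
The $\infty$-category of connected homotopy Rota-Baxter Lie algebras of weight one over $\QQ$, in the sense of \cite{CWZ}, is equivalent to that of connected simplicial Rota-Baxter groups with rational homotopy groups. In the same way, connected homotopy post-Lie algebras are equivalent to connected rational simplicial skew braces. On weak equivalence classes, the first correspondence extends to objects whose underlying and descendent structures are nilpotent of finite type.
\end{thmA}

The third main result identifies the cohomology theory attached to this homotopy theory. The complex in it is the group analogue of the one in \cite{CWZ}. For Rota-Baxter Lie groups a mapping cone complex was constructed by Jiang \cite{Jia}; our contribution is the identification with the derived functor.

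\begin{thmA}[Theorem~\ref{thm:cohomology}]\label{C}
For every Rota-Baxter group $(G,B)$ and every module $M$ over it, Quillen cohomology is computed by the mapping cone of an explicit map $\rmC^\bullet(G,M)\to\rmC^\bullet(G_\star,{}_\rhd M)$ of bar complexes, where $G_\star$ is the descendent group.
\end{thmA}

Finally, Theorem~\ref{A} turns the classification of Rota-Baxter operators up to homotopy into a problem about maps between classifying spaces. Skresanov \cite{Skr} proved that the only smooth Rota-Baxter operators on a compact simple Lie group are the trivial map and the inversion. We show that no others appear up to homotopy, and that many appear after completion.

\begin{thmA}[Theorems~\ref{thm:rigid} and~\ref{thm:exotic}]\label{D}
Let $\Gamma$ be a compact connected Lie group with simple Lie algebra and Coxeter number $h$. Up to weak equivalence, there are exactly two simplicial Rota-Baxter groups whose underlying group has the homotopy type of $\Gamma$, given by $B(x)=1$ and $B(x)=x^{-1}$. For every prime $p>h+1$, there are uncountably many whose underlying group has the homotopy type of $\Gamma^\wedge_p$.
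\end{thmA}

We do not treat weight zero, nor integration to smooth higher groups.

Section~\ref{sec:prelim} collects facts on simplicial algebras and describes the four structures by diagrams. Theorem~\ref{A} is proved in Section~\ref{sec:main}. Theorems~\ref{B}, \ref{C} and~\ref{D} are proved in Sections~\ref{sec:integration}, \ref{sec:cohomology} and~\ref{sec:compact}.

\medskip
\noindent\textbf{Conventions.} Lie algebras are defined over a field $\bfk$ of characteristic $0$. Chain complexes are concentrated in nonnegative homological degrees. Spaces are considered up to weak equivalence, and diagrams of spaces are homotopy coherent.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

The letter $\cA$ stands for the category $\Grp$ of groups or the category $\Lie$ of Lie algebras. In both cases $F(S)$ is the free object on a set $S$, and $*$ is the coproduct. We consider four structures.
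\begin{itemize}
\item A \textbf{Rota-Baxter group} is a group $G$ with a map $B\colon G\to G$ such that $B(a)B(b)=B(a\circ b)$, where $a\circ b=aB(a)bB(a)^{-1}$. The product $\circ$ defines the \textbf{descendent group} $G_\star$.
\item A \textbf{skew brace} is a set with two group structures $+$ and $\circ$ such that $a\circ(b+c)=a\circ b-a+a\circ c$.
\item A \textbf{Rota-Baxter Lie algebra} of weight $\lambda$ is a Lie algebra with a linear map $T$ such that $[Ta,Tb]=T[a,b]_\star$, where $[a,b]_\star=[a,Tb]+[Ta,b]+\lambda[a,b]$ is the \textbf{descendent bracket}.
\item A \textbf{post-Lie algebra} is a Lie algebra with a bilinear product $\rhd$ such that each map $a\rhd-$ is a derivation and $[a,b]_\star\rhd c=a\rhd(b\rhd c)-b\rhd(a\rhd c)$, where $[a,b]_\star=a\rhd b-b\rhd a+[a,b]$.
\end{itemize}
Replacing $T$ by $\lambda^{-1}T$ reduces any nonzero weight to weight one, which we assume from now on. The four categories are denoted by $\RBG$, $\SB$, $\RBL$ and $\PL$.

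\subsection{Simplicial algebras}

Let $\cV$ be a variety of algebras, possibly with several sorts, each of which has an underlying group structure. Simplicial objects of $\cV$ form a simplicial model category, whose weak equivalences and fibrations are detected on underlying simplicial sets \cite[II.4]{Q67}. We write $\s\cV$ for the associated $\infty$-category, and view objects of $\cV$ as constant simplicial objects. We use the following standard facts; see \cite[II.4]{Q67} and \cite[Proposition 4.2.4.4 and Section 5.5.9]{Lur}.
\begin{enumerate}[(S1)]
\item Every simplicial object has a cofibrant replacement which is free in each degree. A retract $P$ of a free algebra is cofibrant, and the mapping space $\Map(P,A_\bullet)$ is the simplicial set $\Hom(P,A_\bullet)$.
\item Filtered colimits are homotopy colimits. A simplicial object $A_\bullet$ is naturally the homotopy colimit of the constant objects $A_n$.
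\item For a small category $\sJ$ one has $\s(\cA^\sJ)\simeq\Fun(\sJ,\s\cA)$. In particular, homotopy pushouts of diagrams are detected objectwise.
\end{enumerate}
By Kan's theorem, the classifying space functor $\rmB$ is an equivalence from $\s\Grp$ to the $\infty$-category of pointed connected spaces.

\subsection{Rota-Baxter structures as diagrams}

Let $\sK$ be the category with two objects and two parallel arrows $f,g$. Let $\sR$ be obtained from $\sK$ by adjoining an arrow $p$ in the opposite direction, with $pf=pg=\Id$. For $\sJ\in\{\sK,\sR\}$, we write an object of $\cA^\sJ$ as $D=(f,g\colon H\to G)$, and put
$$N=N(D)=\begin{cases}G&\text{if }\sJ=\sK,\\ \ker(p\colon G\to H)&\text{if }\sJ=\sR.\end{cases}$$
The \textbf{difference map} $\delta\colon H\to N$ is defined by $\delta(h)=f(h)g(h)^{-1}$ for groups and by $\delta(h)=f(h)-g(h)$ for Lie algebras. For groups, $H$ acts on the set $G$ by
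\begin{equation}\label{eq:action}
h\cdot x=f(h)\,x\,g(h)^{-1}.
\end{equation}
This action preserves $N$, and we have $\delta(h)=h\cdot1$ and $\delta(hh')=h\cdot\delta(h')$.

\begin{defn}
A diagram $D$ is \textbf{transversal} if $\delta$ is bijective.
\end{defn}

The next statement is a reformulation of known facts \cite{STS,GLS,GV,BGN}.

\begin{prop}\label{prop:dictionary}
The functor $N$ is an equivalence from the category of transversal diagrams in $\cA^\sJ$ to the variety $\cW$ given by the following table.
$$\begin{array}{c|cc}
&\sJ=\sK&\sJ=\sR\\ \hline
\cA=\Grp&\RBG&\SB\\
\cA=\Lie&\RBL&\PL
\end{array}$$
\end{prop}

\begin{proof}
Identify $H$ with $N$ by $\delta$. For groups we then have $f(a)=ag(a)$, and the product of $H$ becomes $a\circ b=a\,g(a)\,b\,g(a)^{-1}$. If $\sJ=\sK$, the operator $B=g$ satisfies the Rota-Baxter identity because $g$ is a homomorphism. Conversely, $(G,B)$ gives the homomorphisms $f(a)=aB(a)$ and $g(a)=B(a)$ from $G_\star$ to $G$. If $\sJ=\sR$, the product of $N$, written $+$, and the product $\circ$ form a skew brace. Conversely, a skew brace $A$ gives $H=(A,\circ)$ and $G=(A,+)\rtimes(A,\circ)$, where $a$ acts by $b\mapsto-a+a\circ b$, together with $f(a)=(a,a)$ and $g(a)=(0,a)$.

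For Lie algebras we have $f(a)=a+g(a)$, and the bracket of $H$ becomes $[a,g(b)]+[g(a),b]+[a,b]$. Put $T=g$ if $\sJ=\sK$, and $a\rhd b=[g(a),b]$ if $\sJ=\sR$. The inverse constructions are as for groups.
\end{proof}

We identify $\cW$ with this full subcategory of $\cV=\cA^\sJ$.

\section{The homotopy theory of Rota-Baxter groups and Rota-Baxter Lie algebras}\label{sec:main}

\subsection{Homotopy transversal diagrams}

\begin{defn}
A simplicial object of $\cA^\sJ$ is \textbf{homotopy transversal} if $\delta\colon H\to N$ is a weak equivalence of simplicial sets.
\end{defn}

\begin{lem}\label{lem:criterion}
For a simplicial object $D$ of $\cA^\sJ$, the following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is homotopy transversal;
\item the diagram $\pi_0D$ is transversal, and $f_*-g_*\colon\pi_nH\to\pi_nN$ is bijective for all $n\geqslant1$.
\end{enumerate}
Suppose that $\cA=\Grp$, and put $X=\rmB G$ and $Y=\rmB H$. Then these conditions are also equivalent to:
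\begin{enumerate}[(i),resume]
\item the space $\Eq(f,g)$ (if $\sJ=\sK$), or the homotopy pullback $Y\times_XY$ of $f$ and $g$ (if $\sJ=\sR$), is contractible.
\end{enumerate}
\end{lem}

\begin{proof}
For $\sJ=\sR$ the map $p$ is split, so $\pi_nN=\ker p_*$ for all $n\geqslant 0$. For Lie algebras $\delta$ is linear, and the claim is clear. For groups $\delta$ is $H$-equivariant, so its effect on higher homotopy groups can be tested at the identity element, where it is $f_*-g_*$. Hence (i) is equivalent to (ii).

The diagonal $X\to X\times X$ is the fibration associated with the $G\times G$-space $G$. So $\Eq(f,g)$ is the homotopy orbit space $G_{hH}$ of the action \eqref{eq:action}. Similarly, for $\sJ=\sR$ we have $Y\times_XY\simeq(G/g(H))_{hH}$, and $N\to G/g(H)$ is an $H$-equivariant isomorphism. In both cases the space in (iii) is $N_{hH}$. It is contractible if and only if the orbit map $\delta\colon H\to N$ is a weak equivalence.
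\end{proof}

We can now state the central theorem. Its proof takes up the next three subsections.

\begin{thm}\label{thm:main}
In each of the four cases of Proposition~\ref{prop:dictionary}, the functor $\s\cW\to\Fun(\sJ,\s\cA)$ is fully faithful, and its essential image consists of the homotopy transversal diagrams.
\end{thm}

Kan's theorem and Lemma~\ref{lem:criterion} translate it as follows.

\begin{cor}\label{cor:spaces}
The $\infty$-category $\s\RBG$ is equivalent to that of $\sK$-diagrams of pointed connected spaces with $\Eq(f,g)$ contractible. The $\infty$-category $\s\SB$ is equivalent to that of $\sR$-diagrams of pointed connected spaces with $Y\times_XY$ contractible.
\end{cor}

The basic construction is the following. Let $D\in\cA^\sJ$, and let $(x_t)_{t\in S}$ be a family of elements of $N$. Define a new diagram $D[S]$ by
$$H'=H*F(S),\qquad G'=G*F(S),\qquad g(t)=t,\qquad f(t)=\begin{cases}x_t\,t&\text{for groups},\\ x_t+t&\text{for Lie algebras},\end{cases}$$
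with $p(t)=t$ if $\sJ=\sR$. Thus $\delta(t)=x_t$. We say that $D[S]$ is obtained by \textbf{attaching cells} to $D$. Repeated attachments make $\delta$ surjective, and the difficulty is to keep it injective. Injectivity alone does not pass from $D$ to $D[S]$, so we use a stronger property which does.

\subsection{Attaching cells to diagrams of groups}

\begin{defn}
A diagram of groups is \textbf{aperiodic} if $f$ and $g$ are injective and there is no family $(h_j)_{j\in\ZZ/m}$ of nontrivial elements of $H$, with $m\geqslant1$, such that $f(h_j)$ is conjugate to $g(h_{j+1})$ in $G$ for all $j$.
\end{defn}

\begin{lem}\label{lem:periodic}
Let $D$ be an aperiodic diagram of groups.
\begin{enumerate}[(i)]
\item The action \eqref{eq:action} is free. In particular, $\delta$ is injective.
\item Let $a,b\in G$. If $(h_j)_{j\in\ZZ/m}$ satisfies $af(h_j)b=g(h_{j+1})$ for all $j$, then all $h_j$ are equal.
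\end{enumerate}
\end{lem}

\begin{proof}
If $h\cdot x=x$, then $f(h)=xg(h)x^{-1}$, so $h=1$. This proves (i). For (ii), put $k_j=h_{j+1}h_j^{-1}$. Then $af(k_j)a^{-1}=g(k_{j+1})$ for all $j$. As $f$ and $g$ are injective, the $k_j$ are all trivial or all nontrivial, and aperiodicity excludes the second case.
\end{proof}

Let $\Lambda$ be a group. A \textbf{cyclic word} of length $n\geqslant1$ in $\Lambda*F(S)$ is a product $\sigma_1\gamma_1\cdots\sigma_n\gamma_n$ with $\sigma_i\in S^{\pm1}$, $\gamma_i\in\Lambda$ and indices in $\ZZ/n$. Its \textbf{junctions} are the $n$ triples $(\sigma_i,\gamma_i,\sigma_{i+1})$. It is \textbf{reduced} if no junction has the form $(\sigma,1,\sigma^{-1})$. The conjugacy theorem for free products \cite[Chapter IV]{LS} says that:
\begin{itemize}
\item every element is conjugate either to an element of $\Lambda$ or to a reduced cyclic word, but not to both;
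\item two conjugate reduced cyclic words differ by a rotation of the indices;
\item two elements of $\Lambda$ which are conjugate in $\Lambda*F(S)$ are conjugate in $\Lambda$.
\end{itemize}

\begin{prop}\label{prop:groupcells}
Let $D$ be an aperiodic diagram of groups. Suppose that the elements $1$ and $x_t$, $t\in S$, lie in pairwise distinct $H$-orbits. Then $D[S]$ is aperiodic.
\end{prop}

\begin{proof}
The extension of $g$ is $g*\Id$. The extension of $f$ is $f*\Id$ followed by the automorphism of $G'$ which fixes $G$ and sends $t$ to $x_tt$. So both are injective.

Put $x_{t^{-1}}=1$ for $t\in S$. Then $f(\sigma)=x_\sigma\,\sigma\,x_{\sigma^{-1}}^{-1}$ for all $\sigma\in S^{\pm1}$. Let $w$ be a reduced cyclic word in $H'$. Then $g(w)$, and a conjugate of $f(w)$, are the cyclic words obtained by replacing each junction $(\sigma,h,\tau)$ of $w$ by
$$(\sigma,\,g(h),\,\tau)\qquad\text{and}\qquad(\sigma,\,x_{\sigma^{-1}}^{-1}f(h)x_\tau,\,\tau),$$
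respectively. Both words are reduced. Indeed, if $\tau=\sigma^{-1}$, then $h\neq1$, and the middle entries are $g(h)$ and a conjugate of $f(h)$.

Suppose that $(w_j)_{j\in\ZZ/m}$ are nontrivial elements of $H'$ with $f(w_j)$ conjugate to $g(w_{j+1})$. After conjugating, we may assume that each $w_j$ lies in $H$ or is a reduced cyclic word. By the previous paragraph, either all $w_j$ lie in $H$, or all are reduced cyclic words. The first case contradicts the aperiodicity of $D$.

In the second case, a rotation matches the junctions of $w_j$ bijectively with those of $w_{j+1}$. It sends $(\sigma,h,\tau)$ to a junction $(\sigma,h',\tau)$ with
$$x_{\sigma^{-1}}^{-1}f(h)x_\tau=g(h').$$
Together these bijections form a permutation of the finite set of all junction positions in all the $w_j$. Along a cycle of this permutation, $\sigma$ and $\tau$ are constant, so Lemma~\ref{lem:periodic}(ii) gives $h'=h$. Hence every junction $(\sigma,h,\tau)$ satisfies
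$$h\cdot x_\tau=x_{\sigma^{-1}}.$$
By the assumption on orbits and the freeness of the action, we get $x_\tau=x_{\sigma^{-1}}$ and $h=1$.

If $\tau\in S$, this forces $\sigma^{-1}=\tau$, which is impossible in a reduced word. So all letters of the $w_j$ lie in $S^{-1}$. But then every junction has $x_\tau=1$ and $x_{\sigma^{-1}}\neq1$, a contradiction.
\end{proof}

\subsection{Attaching cells to diagrams of Lie algebras}

We write $U(H)$ for the universal enveloping algebra, with coproduct $\Delta$ and counit $\varepsilon$, and keep the names $f,g$ for the induced maps $U(H)\to U(G)$.

\begin{defn}
A diagram of Lie algebras is \textbf{aperiodic} if, for every $m\geqslant1$, the kernel of
$$f^{\ot m}-g^{\ot m}\colon U(H)^{\ot m}\to U(G)^{\ot m}$$
is spanned by $1^{\ot m}$.
\end{defn}

The case $m=1$ and the Poincar\'e--Birkhoff--Witt theorem show that $\delta$ is then injective.

\begin{prop}\label{prop:liecells}
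Let $D$ be an aperiodic diagram of Lie algebras. Suppose that the elements $x_t$, $t\in S$, are linearly independent modulo $\delta(H)$. Then $D[S]$ is aperiodic.
\end{prop}

\begin{proof}
We first show that the $x_t$ are linearly independent modulo $(f-g)(U(H))$. Suppose that a linear combination $x$ of them equals $(f-g)(c)$. We may assume $\varepsilon(c)=0$. Since $x$ is primitive,
$$(f\ot f-g\ot g)(\Delta c-c\ot1-1\ot c)=\Delta x-x\ot1-1\ot x=0.$$
So $\Delta c-c\ot1-1\ot c$ is a scalar, and applying the counit shows that it is zero. In characteristic $0$ this implies $c\in H$. Hence $x\in\delta(H)$, and the combination is trivial.

The algebra $U(H')$ is the free product of $U(H)$ and the free associative algebra on $S$. As a vector space, it is the direct sum over all words $t_1\cdots t_n$ in $S$ of the subspaces
$$U(H)\,t_1\,U(H)\cdots t_n\,U(H)\cong U(H)^{\ot(n+1)}.$$
So $U(H')^{\ot m}$ has one summand for each $m$-tuple $\mathbf w=(w_1,\dots,w_m)$ of words. This summand is $U(H)^{\ot(m+n)}$, where $n$ is the total length of $\mathbf w$. The same holds for $U(G')^{\ot m}$. On the summand $\mathbf w$, the map $g^{\ot m}$ acts by $g^{\ot(m+n)}$. The map $f^{\ot m}$ acts by $f^{\ot(m+n)}$, plus terms of smaller length in which some letters $t$ are replaced by $x_t$.

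Let $z\neq0$ lie in the kernel of $f^{\ot m}-g^{\ot m}$, and let $n$ be the greatest length occurring in $z$. Look at the terms of length $n$ in $(f^{\ot m}-g^{\ot m})(z)$. Since $D$ is aperiodic, they show that the part of $z$ of length $n$ is
$$\sum_{\mathbf w}c_{\mathbf w}\,w_1\ot\cdots\ot w_m,\qquad c_{\mathbf w}\in\bfk.$$
It remains to prove that $n=0$. Suppose that $n\geqslant1$. Fix a tuple $\mathbf v=(v_1,\dots,v_m)$ of total length $n-1$ and an index $j$. Take the component of $(f^{\ot m}-g^{\ot m})(z)=0$ in the summand $\mathbf v$. Apply $\varepsilon$ to all its tensor factors, except the factor $U(G)$ standing at the beginning of the $j$-th word.

The $\mathbf v$-component of $z$ contributes an element of $(f-g)(U(H))$, because $f$ and $g$ commute with the counits. The part of $z$ of length $n$ contributes by replacing one letter $t$ by $x_t$. As $\varepsilon(x_t)=0$, such a term survives only if $t$ is the first letter of the $j$-th word. There are no other contributions. Therefore
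$$\sum_{t\in S}c_{(v_1,\dots,tv_j,\dots,v_m)}\,x_t\in(f-g)(U(H)).$$
By the first paragraph, these coefficients vanish. Every tuple of length $n$ arises in this way for some $\mathbf v$, $j$ and $t$. So all $c_{\mathbf w}$ vanish, a contradiction.
\end{proof}

\subsection{The recognition principle}

We now treat the four cases together. The functors $D\mapsto N$ and $D\mapsto H$ from $\cV=\cA^\sJ$ to sets are represented by the diagrams
$$P=\big(F(\emptyset)\rightrightarrows F(y)\big),\qquad Q=\big(F(t)\rightrightarrows F(t_f,t_g)\big).$$
In $Q$ we have $f(t)=t_f$ and $g(t)=t_g$, and $p(t_f)=p(t_g)=t$ if $\sJ=\sR$. The natural map $\delta$ corresponds to the morphism
$$u\colon P\to Q,\qquad y\mapsto\delta(t).$$
The set $G$ is naturally in bijection with $N$ if $\sJ=\sK$, and with $N\times H$ if $\sJ=\sR$. Hence $P$ and $Q$ are retracts of free objects, and every free object of $\cV$ is a coproduct of copies of $P$ and $Q$. We write $P^{(E)}$ for the coproduct of copies of $P$ indexed by a set $E$, and similarly for $Q$.

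A diagram $D$ is transversal if and only if $\Hom(u,D)$ is bijective. So the inclusion $\cW\subset\cV$ has a left adjoint $L$, and $L$ sends $u$ to an isomorphism. By (S1), a simplicial diagram $D$ is homotopy transversal if and only if $\Map(u,D)$ is an equivalence.

Call a morphism $v$ of $\s\cV$ a \textbf{local equivalence} if $\Map(v,D)$ is an equivalence for every homotopy transversal $D$. Local equivalences include $u$ and satisfy two out of three. They are stable under homotopy colimits and homotopy cobase change. A local equivalence between homotopy transversal diagrams is an equivalence, by the Yoneda lemma.

\begin{lem}\label{lem:unit}
For every free object $D$ of $\cV$, the unit $D\to LD$ is a local equivalence.
\end{lem}

\begin{proof}
First let $D=D_0=P^{(E)}$. This diagram is aperiodic because its source is trivial. Given an aperiodic diagram $D_n=(H_n\rightrightarrows G_n)$, choose a family $(x_t)_{t\in S_n}$ in $N(D_n)$ as follows. For groups, take representatives of the $H_n$-orbits other than the orbit of $1$. For Lie algebras, take a basis of a complement of $\delta(H_n)$. Put $D_{n+1}=D_n[S_n]$. This diagram is aperiodic by Proposition~\ref{prop:groupcells} or~\ref{prop:liecells}.

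The map $\delta$ is injective on each $H_n$. Moreover $N(D_n)\subset\delta(H_{n+1})$; for groups this follows from $h\cdot x_t=\delta(ht)$. So the colimit $D_\infty$ is transversal.

The elements $\delta(t)$ and $t_g$ form a free basis of $F(t_f,t_g)$. Consequently $u$ is objectwise the inclusion of a free factor with free complement, and $D_{n+1}$ is the pushout of
$$D_n\longleftarrow P^{(S_n)}\longrightarrow Q^{(S_n)},$$
where the left arrow is given by the $x_t$. All the groups or Lie algebras involved are free. So this is objectwise a pushout of cofibrant objects along a cofibration, and it is a homotopy pushout by (S3). Thus $D_n\to D_{n+1}$ is a local equivalence, and $L$ sends it to an isomorphism. By (S2), the same two statements hold for $D_0\to D_\infty$. Since $D_\infty$ is transversal, this map is the unit $D_0\to LD_0$.

A general free object has the form $D=P^{(E)}\sqcup Q^{(E')}$. The map $P^{(E\sqcup E')}\to D$ given by the identity and by copies of $u$ is a local equivalence, and $L$ sends it to an isomorphism. The claim follows by two out of three.
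\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a simplicial object $A$ of $\cW$, the underlying simplicial sets of the associated diagram are $A$ or $A\times A$. So the inclusion $\iota$ of simplicial objects of $\cW$ into those of $\cV$ preserves fibrations, and it preserves and reflects weak equivalences. Hence $(L,\iota)$ is a Quillen adjunction. It induces an adjunction between $\s\cV$ and $\s\cW$ whose right adjoint $\iota$ is conservative and takes homotopy transversal values.

Represent an object of $\s\cV$ by a cofibrant simplicial diagram $D_\bullet$ which is free in each degree. The derived unit is $D_\bullet\to\iota LD_\bullet$. By (S2), it is the homotopy colimit of the maps $D_n\to LD_n$, so it is a local equivalence by Lemma~\ref{lem:unit}. If $D_\bullet$ is homotopy transversal, the derived unit is therefore an equivalence. In particular, $D_\bullet$ lies in the essential image of $\iota$.

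Now let $A\in\s\cW$. The derived unit at $\iota A$ is an equivalence. By the triangle identity, $\iota$ sends the derived counit at $A$ to an equivalence. As $\iota$ is conservative, the counit is an equivalence, so $\iota$ is fully faithful.
\end{proof}

\begin{remark}
A skew brace carries a natural solution of the set-theoretic Yang--Baxter equation \cite{GV}, and a Rota-Baxter group is a skew brace for the products $\cdot$ and $\circ$. So whenever $\Eq(f,g)$ is contractible, $\Omega X$ is weakly equivalent to a simplicial set $A$ carrying a strict solution $A\times A\to A\times A$.
\end{remark}

\section{From homotopy Rota-Baxter Lie algebras to Rota-Baxter groups}\label{sec:integration}

\subsection{Homotopy Rota-Baxter Lie algebras}

A \textbf{homotopy Rota-Baxter Lie algebra} is an algebra over the dg operad $\mathfrak{RBL}_\infty$ of \cite{CWZ}. It is an $L_\infty$-algebra $(V,\{\ell_n\})$ with anti-symmetric maps $T_n\colon V^{\ot n}\to V$ of degree $n-1$, subject to explicit identities. We only need the main theorem of \cite{CWZ}: the projection from $\mathfrak{RBL}_\infty$ to the operad of Rota-Baxter Lie algebras is a quasi-isomorphism. Likewise, the operad of post-Lie algebras is Koszul \cite{Val}, and a \textbf{homotopy post-Lie algebra} is an algebra over its Koszul resolution. We write $\RBL_\infty$ and $\PL_\infty$ for the $\infty$-categories obtained from these algebras by inverting quasi-isomorphisms.

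\begin{prop}\label{prop:dg}
There are equivalences $\RBL_\infty\simeq\s\RBL$ and $\PL_\infty\simeq\s\PL$. In particular, $\RBL_\infty$ is equivalent to the $\infty$-category of pairs of morphisms $f,g$ of dg Lie algebras such that $f-g$ is a quasi-isomorphism of complexes.
\end{prop}

\begin{proof}
In characteristic $0$, a quasi-isomorphism of dg operads induces a Quillen equivalence between the categories of algebras. Moreover, for an operad of vector spaces, normalization is a right Quillen equivalence from simplicial algebras to dg algebras. See \cite{Hin,WY} for both facts. They give the first assertion, and the second follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{The integration theorem}

From now on $\bfk=\QQ$. A simplicial object is \textbf{connected} if $\pi_0$ is trivial, and a dg object is connected if $\rmH_0=0$. A connected simplicial group is \textbf{rational} if its homotopy groups are $\QQ$-vector spaces. The same term applies to simplicial Rota-Baxter groups and skew braces.

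\begin{thm}\label{thm:integration}
The $\infty$-category of connected objects of $\RBL_\infty$ is equivalent to that of connected rational objects of $\s\RBG$. If $V$ corresponds to $(G,B)$, then $\rmH_*(V)\cong\pi_*(G)$. Under this isomorphism $\ell_2$ induces the Samelson product and $T_1$ induces $\pi_*(B)$.

Similarly, the connected objects of $\PL_\infty$ are equivalent to the connected rational objects of $\s\SB$.
\end{thm}

\begin{proof}
Quillen's theorem \cite{Q69} is an equivalence between the $\infty$-categories of connected simplicial Lie algebras over $\QQ$ and of connected rational simplicial groups. It comes with a natural isomorphism of the graded Lie algebras $\pi_*$. It therefore induces an equivalence between the two $\infty$-categories of $\sJ$-diagrams. For connected diagrams, condition (ii) of Lemma~\ref{lem:criterion} only involves the diagram of homotopy groups. So this equivalence matches the homotopy transversal diagrams.

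By Theorem~\ref{thm:main} and Proposition~\ref{prop:dg}, the homotopy transversal diagrams on the two sides form the $\infty$-categories in the statement. For $\sJ=\sK$, both $T_1$ and $B$ induce the map $g_*(f_*-g_*)^{-1}$.
\end{proof}

\begin{cor}
To every connected simplicial Rota-Baxter group $(G,B)$ is functorially attached a homotopy Rota-Baxter Lie algebra with homology $\pi_*(G)\ot\QQ$. This functor is left adjoint to integration, and it inverts exactly the morphisms which are bijective on $\pi_*\ot\QQ$.
\end{cor}

\begin{proof}
Objectwise rationalization is left adjoint to the inclusion of connected rational diagrams into connected diagrams. It preserves condition (ii) of Lemma~\ref{lem:criterion}. Now apply Theorems~\ref{thm:main} and~\ref{thm:integration}.
\end{proof}

\subsection{The nilpotent case}

A nonnegatively graded Lie algebra is \textbf{nilpotent of finite type} if each of its components is finite-dimensional and the degree zero part acts nilpotently on each of them. A pointed connected space is \textbf{rational nilpotent of finite type} if it is nilpotent, its fundamental group is the exponential of a finite-dimensional nilpotent Lie algebra over $\QQ$, and its higher homotopy groups are finite-dimensional $\QQ$-vector spaces.

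By Neisendorfer \cite{Nei}, the pointed homotopy category of these spaces is equivalent to the homotopy category of dg Lie algebras whose homology is nilpotent of finite type. Under this equivalence, $\pi_1$ corresponds naturally to $\exp\rmH_0$, and $\pi_{n+1}$ to $\rmH_n$ for $n\geqslant1$.

\begin{thm}\label{thm:nilpotent}
There is a bijection between weak equivalence classes of
\begin{enumerate}[(i)]
\item objects $V$ of $\RBL_\infty$ such that $\rmH_*(V)$ is nilpotent of finite type both for its bracket and for its descendent bracket, and
\item simplicial Rota-Baxter groups $(G,B)$ such that $\rmB G$ and $\rmB G_\star$ are rational nilpotent of finite type.
\end{enumerate}
It satisfies $\pi_0G\cong\exp\rmH_0(V)$ and $\pi_nG\cong\rmH_n(V)$ for $n\geqslant1$.
\end{thm}

\begin{proof}
The category $\sK$ is free on a quiver. So equivalence classes of $\sK$-diagrams in an $\infty$-category are the same as isomorphism classes of $\sK$-diagrams in its homotopy category. Neisendorfer's theorem thus gives a bijection between the classes of $\sK$-diagrams on the two sides. By Theorem~\ref{thm:main} and Proposition~\ref{prop:dg}, it remains to check that it matches the homotopy transversal ones.

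By Lemma~\ref{lem:criterion}, this reduces to the following claim. Let $f,g\colon\mathfrak h\to\mathfrak g$ be morphisms of finite-dimensional nilpotent Lie algebras over $\QQ$. Then $f-g$ is bijective if and only if $\delta\colon\exp\mathfrak h\to\exp\mathfrak g$ is bijective.

View $\exp\mathfrak h$ and $\exp\mathfrak g$ as unipotent algebraic groups. Then $\delta$ is the orbit map of $1$ for the action \eqref{eq:action}, and the stabilizer of $1$ is $\exp\ker(f-g)$. Suppose that $f-g$ is bijective. Then the stabilizer is trivial and the orbit has full dimension. Orbits of unipotent groups on affine varieties are closed \cite{Ros}, so $\delta$ is bijective on $\overline\QQ$-points. It is Galois equivariant, hence bijective on $\QQ$-points. Conversely, suppose that $\delta$ is bijective on $\QQ$-points. Then $\ker(f-g)=0$. The image of $\delta$ is Zariski dense, so $\dim\mathfrak h\geqslant\dim\mathfrak g$, and $f-g$ is bijective.
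\end{proof}

\section{Cohomology theory of Rota-Baxter groups}\label{sec:cohomology}

\subsection{Modules and the cochain complex}

Let $A=(G,B)$ be a Rota-Baxter group. Its diagram $D$ is given by $H=G_\star$, $f(a)=aB(a)$ and $g(a)=B(a)$. The following is the left-handed form of a definition in \cite{DR}.

\begin{defn}
A \textbf{module} over $A$ is a $G$-module $M$ with an additive map $T\colon M\to M$ such that, for all $a\in G$ and $m\in M$,
$$g(a)T(m)=T(a\star m),\qquad\text{where}\quad a\star m=f(a)(m+Tm)-g(a)T(m).$$
\end{defn}

Consider the exact sequence of abelian groups
\begin{equation}\label{eq:ses}
0\to M\xrightarrow{\ j\ }f^*M\oplus g^*M\xrightarrow{\ q\ }M\to0,
\end{equation}
where $j(m)=(m+Tm,Tm)$ and $q(m_1,m_2)=m_2+Tm_2-Tm_1$. The module axiom says that $j(a\star m)=a\,j(m)$. So $\star$ is an action of $H$, and we denote the resulting module by $M_\star$. The quotient in \eqref{eq:ses} inherits an action of $H$ as well. Since $q(m,m)=m$, it is given by
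$$a\rhd m=g(a)m-T\big(f(a)m-g(a)m\big).$$
We denote this $H$-module by ${}_\rhd M$.

These modules are exactly the Beck modules over $A$, that is, the abelian group objects in $\RBG/A$. Indeed, an abelian group object over $D$ in $\Grp^\sK$ has the form $M'\rtimes H\rightrightarrows M\rtimes G$. It is given by additive maps $f_*,g_*\colon M'\to M$ which are equivariant along $f$ and $g$. Its difference map is
$$\delta(m,h)=\big(f(h)(f_*-g_*)(h^{-1}m),\ \delta(h)\big).$$
So it is transversal if and only if $f_*-g_*$ is bijective. Identifying $M'$ with $M$ by this map and putting $T=g_*$, we get $(f_*,g_*)=j$ and $M'=M_\star$. We write $M\rtimes A$ for the corresponding Rota-Baxter group.

Let $\rmC^\bullet$ denote normalized bar cochains. Define the chain map
$$\Phi^\bullet\colon\rmC^\bullet(G,M)\to\rmC^\bullet(G_\star,{}_\rhd M),\qquad \Phi(c)=q\circ(f^*c,g^*c)=g^*c-T\circ(f^*c-g^*c).$$

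\begin{defn}
The \textbf{cochain complex of $A$ with coefficients in $M$} is
$$\rmC^n_{\RBG}(A,M)=\rmC^n(G,M)\oplus\rmC^{n-1}(G_\star,{}_\rhd M),\qquad d(c,c')=(dc,\,-dc'-\Phi c).$$
Its cohomology is denoted by $\rmH^\bullet_{\RBG}(A,M)$.
\end{defn}

\subsection{Quillen cohomology}

Let $K(M,n)$ be the simplicial module corresponding to $M$ placed in degree $n$. The \textbf{Quillen cohomology} \cite{Q67} of $A$ is
$$\rmD^n(A,M)=\pi_0\Map_{\s\RBG/A}\big(A,\,K(M,n)\rtimes A\big).$$
Equivalently, it is the cohomology of the derivations of a free simplicial resolution of $A$ with values in $M$.

\begin{thm}\label{thm:cohomology}
For all $n\geqslant0$ there is a natural isomorphism $\rmD^n(A,M)\cong\rmH^{n+1}_{\RBG}(A,M)$. In particular, there is a long exact sequence
$$\cdots\to\rmH^n(G_\star,{}_\rhd M)\to\rmD^n(A,M)\to\rmH^{n+1}(G,M)\xrightarrow{\ \Phi\ }\rmH^{n+1}(G_\star,{}_\rhd M)\to\cdots.$$
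\end{thm}

\begin{proof}
For a group $\Lambda$ and a $\Lambda$-module $M'$, let $Z(\Lambda,M')$ be the space of maps $\Lambda\to K(M',n)\rtimes\Lambda$ in $\s\Grp/\Lambda$. By Kan's theorem, it is the space of pointed sections of the twisted Eilenberg--Mac Lane fibration over $\rmB\Lambda$ with fibre $K(M',n+1)$. It is therefore, naturally in $(\Lambda,M')$, the space associated by the Dold--Kan correspondence with the connective cover of $\rmC^{\geqslant1}(\Lambda,M')[n+1]$.

By Theorem~\ref{thm:main}, the mapping space defining $\rmD^n(A,M)$ can be computed in $\Fun(\sK,\s\Grp)/D$. There it is the homotopy pullback of
$$Z(H,M_\star)\xrightarrow{\ j_*\ }Z(H,f^*M)\times Z(H,g^*M)\xleftarrow{\ (f^*,g^*)\ }Z(G,M).$$
Passing from a complex to the associated space preserves homotopy limits. So $\rmD^n(A,M)$ is the cohomology in degree $n+1$ of the homotopy fibre of
$$\rmC^{\geqslant1}(H,M_\star)\oplus\rmC^{\geqslant1}(G,M)\to\rmC^{\geqslant1}(H,f^*M\oplus g^*M),\qquad(c',c)\mapsto(f^*c,g^*c)-j\circ c'.$$
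By \eqref{eq:ses}, this fibre is quasi-isomorphic to the fibre of
$$\Phi\colon\rmC^{\geqslant1}(G,M)\to\rmC^{\geqslant1}(H,{}_\rhd M).$$
The latter is a subcomplex of $\rmC^\bullet_{\RBG}(A,M)$. The quotient is acyclic because $\Phi^0=\Id_M$.
\end{proof}

\subsection{Comparison with earlier cohomology theories}

\textbf{(i) Rota-Baxter Lie algebras.} Put $g=T$ and $f=\Id+T$ in the formula for $\Phi$, and apply it to Chevalley--Eilenberg cochains. One obtains the chain map of \cite{CWZ} at weight one. So the mapping cone used there records the two maps $f$ and $g$ of Proposition~\ref{prop:dg}.

\textbf{(ii) Rota-Baxter groups.} Cohomology of the operator alone was defined in \cite{JSZ}. Das and Rathee \cite{DR} classified abelian extensions by a second cohomology group, and asked for a continuation of their chain map to higher degrees. Jiang \cite{Jia} constructed a mapping cone complex for Rota-Baxter Lie groups and related it to the Lie algebra complex by a van Est theorem. Theorem~\ref{thm:cohomology} shows that, for discrete groups, the mapping cone computes the derived functors of derivations in every degree and for all coefficients.

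\textbf{(iii) Skew braces.} Their homology is studied in \cite{GLV,Let}, and we do not pursue it here.

\section{Homotopy Rota-Baxter operators on compact Lie groups}\label{sec:compact}

Let $\Gamma$ be a compact connected Lie group with simple Lie algebra. Let $d_1\leqslant\cdots\leqslant d_r$ be the degrees of its Weyl group. Thus $d_1=2$, the Coxeter number is $h=d_r$, and $\rmH^*(\rmB\Gamma;\QQ)$ is a polynomial algebra on classes of degrees $2d_i$. Recall also that $\pi_1\Gamma$ is finite, $\pi_2\Gamma=0$ and $\pi_3\Gamma=\ZZ$.

\subsection{Rigidity}

A connected $p$-compact group is a simply connected $p$-complete space whose loop space has finite mod $p$ homology \cite{DW}. We need three results about them.
\begin{enumerate}[(P1)]
\item Every connected $2$-compact group is equivalent to $(\rmB\Lambda)^\wedge_2\times\rmB\DI(4)^s$, for a compact connected Lie group $\Lambda$ and some $s\geqslant0$ \cite{AG,Mol07}. The Dwyer--Wilkerson loop space $\DI(4)$ is $6$-connected, and its degrees are $4,6,14$.
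\item If $\Gamma$ is simply connected and $p$ divides the order of its Weyl group, then every self-map of $(\rmB\Gamma)^\wedge_p$ is null-homotopic or an equivalence \cite{Mol96}; see also \cite{Ish,JMO}.
\item A map of connected $p$-compact groups which is zero on $\widetilde\rmH^*(-;\ZZ_p)\ot\QQ$ is null-homotopic \cite{Mol96}.
\end{enumerate}

\begin{thm}\label{thm:rigid}
Let $(G,B)$ be a simplicial Rota-Baxter group such that $G$ is weakly equivalent to $\Sing\,\Gamma$ as a simplicial group. Then $(G,B)$ is weakly equivalent to exactly one of $(\Sing\,\Gamma,\ x\mapsto1)$ and $(\Sing\,\Gamma,\ x\mapsto x^{-1})$.
\end{thm}

\begin{proof}
The two operators act on $\pi_3=\ZZ$ by $0$ and $-1$, so they are not equivalent. Let $f,g\colon Y\to X=\rmB\Gamma$ be the diagram of $(G,B)$. As a space, $\Omega Y\simeq\Gamma$. So $Y$ is simply connected of finite type, and each $Y^\wedge_p$ is a connected $p$-compact group. The rational homotopy of $Y$ is concentrated in even degrees, hence so is its rational cohomology.

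\emph{Step 1. One of $f,g$ is zero on reduced rational cohomology.} Replace $X$ and $Y$ by their $2$-connected covers. This preserves condition (ii) of Lemma~\ref{lem:criterion} and does not change rational cohomology. So in this step we may assume that $\Gamma$ is simply connected.

Write $Y^\wedge_2\simeq(\rmB\Lambda)^\wedge_2\times\rmB\DI(4)^s$ by (P1). Comparing $\pi_1$ of the loop spaces, we may take $\Lambda$ simply connected. Comparing $\pi_3$, we see that $\Lambda$ is simple. Comparing rational homotopy groups, the degrees of $\Gamma$ are those of $\Lambda$ together with $s$ copies of $4,6,14$.

Suppose that $s\geqslant1$. A simple group having $4$ and $14$ among its degrees is of type $A_n$ with $n\geqslant13$, of type $B_n$ or $C_n$ with $n\geqslant7$, or of type $D_n$ with $n\geqslant8$. In each case $10$ is a degree, and $4$ and $6$ occur exactly once. So $\Lambda$ has the degree $10$, but neither $4$ nor $6$. This is impossible: a simple group with the degree $10$ is either classical, and then has the degree $4$, or of type $E_7$, and then has the degree $6$. Hence $s=0$.

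Now $\Lambda$ and $\Gamma$ have the same degrees. So they are isomorphic, or they are $\mathrm{Spin}(2n+1)$ and $\mathrm{Sp}(n)$ in some order, with $n\geqslant3$. The second case is excluded because $\pi_4\mathrm{Spin}(2n+1)=0$ and $\pi_4\mathrm{Sp}(n)=\ZZ/2$. Thus $Y^\wedge_2\simeq X^\wedge_2$.

By (P2), each of $f^\wedge_2$ and $g^\wedge_2$ is null-homotopic or an equivalence. The map $f_*-g_*$ is bijective on $\pi_4\cong\ZZ_2$, and the difference of two units of $\ZZ_2$ is not a unit. So one of the two completed maps is null-homotopic. The corresponding map $Y\to X$ is zero on $\widetilde\rmH^*(-;\ZZ_2)$, hence on $\widetilde\rmH^*(-;\QQ)$.

\emph{Step 2. A map $e\colon Y\to X$ which is zero on reduced rational cohomology is null-homotopic.} Put $\widehat X=\prod_pX^\wedge_p$ and $\widehat\ZZ=\prod_p\ZZ_p$. By Sullivan's arithmetic square \cite{Sul}, the space $X$ is the homotopy pullback of $X_\QQ\to\widehat X_\QQ\leftarrow\widehat X$. Here
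$$X_\QQ\simeq\prod_iK(\QQ,2d_i),\qquad\widehat X_\QQ\simeq\prod_iK(\widehat\ZZ\ot\QQ,2d_i).$$
The composite of $e$ with $X\to X_\QQ$ is null-homotopic by assumption. The composite with $X\to\widehat X$ is null-homotopic by (P3). So the class of $e$ comes from
$$\pi_1\Map_*(Y,\widehat X_\QQ)=\prod_i\rmH^{2d_i-1}(Y;\widehat\ZZ\ot\QQ)=0.$$

\emph{Step 3.} One of $f,g$ is now null-homotopic. Since $\delta$ is an equivalence, the other one is an equivalence. So the diagram is equivalent to $(\Id_X,*)$ or to $(*,\Id_X)$. These are the diagrams of the operators $x\mapsto1$ and $x\mapsto x^{-1}$. The full faithfulness in Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{Exotic operators}

The proof above depends on the prime $2$. At large primes, the essential surjectivity in Theorem~\ref{thm:main} produces new operators. The construction imitates the Lang map $x\mapsto\mathrm{Fr}(x)x^{-1}$ of an algebraic group over a finite field. Homotopy fixed points of unstable Adams operations were studied from this point of view in \cite{BM}.

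\begin{thm}\label{thm:exotic}
Let $p>h+1$ be a prime, and let $q\in\ZZ_p$ be a primitive root modulo $p$. There is a simplicial Rota-Baxter group $(G,B_q)$ with $\rmB G\simeq\rmB G_\star\simeq(\rmB\Gamma)^\wedge_p$ such that $B_q$ acts on $\pi_3G=\ZZ_p$ by multiplication by $(q^2-1)^{-1}$. These objects fall into uncountably many weak equivalence classes.
\end{thm}

\begin{proof}
Put $X=(\rmB\Gamma)^\wedge_p$. The prime $p$ does not divide the order $\prod_id_i$ of the Weyl group. So $\rmH^*(X;\ZZ_p)$ is a polynomial algebra on classes $y_i$ of degrees $2d_i$, and $\rmH^*(\Omega X;\FF_p)$ is an exterior algebra on their suspensions $z_i$, which are primitive. There is an unstable Adams operation $\Psi^q\colon X\to X$, acting on $\rmH^{2d}(X;\ZZ_p)$ by $q^d$ \cite{Sul,JMO}.

Take $Y=X$, $f=\Psi^q$ and $g=\Id$. Since $z_i$ is primitive, we have $\delta^*z_i=(q^{d_i}-1)z_i$. As $d_i\leqslant h<p-1$, the factor $q^{d_i}-1$ is nonzero modulo $p$. Hence the ring homomorphism $\delta^*$ is bijective. The space $\Omega X$ is $p$-complete, so $\delta$ is a weak equivalence. By Theorem~\ref{thm:main}, the pair $(f,g)$ comes from a simplicial Rota-Baxter group $(G,B_q)$.

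The space $X$ is $3$-connected, so $\Psi^q$ acts on $\pi_4X=\ZZ_p$ by $q^2$. Thus $B_q$ acts on $\pi_3G$ by $g_*(f_*-g_*)^{-1}=(q^2-1)^{-1}$. Every additive automorphism of $\ZZ_p$ is $\ZZ_p$-linear, so this scalar is an invariant of weak equivalence. It takes uncountably many values.
\end{proof}

The scalar $(q^2-1)^{-1}$ is neither $0$ nor $-1$. So, by Theorem~\ref{thm:rigid}, none of these operators is the completion of a Rota-Baxter operator on $\Gamma$, even up to homotopy.

\begin{thebibliography}{99}

\bibitem{AG} K. K. S. Andersen and J. Grodal, \emph{The classification of $2$-compact groups}, J. Amer. Math. Soc. 22 (2009), 387--436.

\bibitem{BGN} C. Bai, L. Guo and X. Ni, \emph{Nonabelian generalized Lax pairs, the classical Yang-Baxter equation and PostLie algebras}, Comm. Math. Phys. 297 (2010), 553--596.

\bibitem{BGW} C. Bai, L. Guo and C. Wang, \emph{Rota-Baxter operators on algebraic groups: algebraization, cocycles, and moduli}, arXiv:2611.39114.

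\bibitem{BG} V. G. Bardakov and V. Gubarev, \emph{Rota-Baxter groups, skew left braces, and the Yang-Baxter equation}, J. Algebra 596 (2022), 328--351.

\bibitem{Bax} G. Baxter, \emph{An analytic problem whose solution follows from a simple algebraic identity}, Pacific J. Math. 10 (1960), 731--742.

\bibitem{BM} C. Broto and J. M. M{\o}ller, \emph{Chevalley $p$-local finite groups}, Algebr. Geom. Topol. 7 (2007), 1809--1919.

\bibitem{CWZ} J. Chen, K. Wang and G. Zhou, \emph{Deformations and homotopy theory of Rota-Baxter Lie algebras}, arXiv:2608.17790.

\bibitem{DR} A. Das and N. Rathee, \emph{Extensions and automorphisms of Rota-Baxter groups}, arXiv:2212.06429.

\bibitem{Dwy} W. G. Dwyer, \emph{Noncommutative localization in homotopy theory}, in: Noncommutative localization in algebra and topology, London Math. Soc. Lecture Note Ser. 330, 2006.

\bibitem{DW} W. G. Dwyer and C. W. Wilkerson, \emph{Homotopy fixed-point methods for Lie groups and finite loop spaces}, Ann. of Math. 139 (1994), 395--442.

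\bibitem{GKST} M. Goncharov, P. Kolesnikov, Y. Sheng and R. Tang, \emph{Formal integration of complete Rota-Baxter Lie algebras}, preprint, 2024.

\bibitem{GLV} M. Gran, T. Letourmy and L. Vendramin, \emph{Hopf formulae for homology of skew braces}, arXiv:2409.18056.

\bibitem{GV} L. Guarnieri and L. Vendramin, \emph{Skew braces and the Yang-Baxter equation}, Math. Comp. 86 (2017), 2519--2534.

\bibitem{GLS} L. Guo, H. Lang and Y. Sheng, \emph{Integration and geometrization of Rota-Baxter Lie algebras}, Adv. Math. 387 (2021), 107834.

\bibitem{Hin} V. Hinich, \emph{Homological algebra of homotopy algebras}, Comm. Algebra 25 (1997), 3291--3323.

\bibitem{Ish} K. Ishiguro, \emph{Unstable Adams operations on classifying spaces}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 71--75.

\bibitem{JMO} S. Jackowski, J. McClure and B. Oliver, \emph{Homotopy classification of self-maps of $BG$ via $G$-actions, I, II}, Ann. of Math. 135 (1992), 183--270.

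\bibitem{Jia} J. Jiang, \emph{The van Est theorem for Rota-Baxter Lie groups}, arXiv:2610.05216.

\bibitem{JSZ} J. Jiang, Y. Sheng and C. Zhu, \emph{Lie theory and cohomology of relative Rota-Baxter operators}, J. London Math. Soc. 109 (2024).

\bibitem{Kan} D. M. Kan, \emph{On homotopy theory and c.s.s. groups}, Ann. of Math. 68 (1958), 38--53.

\bibitem{LW} H. Lang and S. Wang, \emph{Relative Rota-Baxter operators and crossed homomorphisms on Lie $2$-groups}, arXiv:2602.02041.

\bibitem{LST} A. Lazarev, Y. Sheng and R. Tang, \emph{Deformations and homotopy theory of relative Rota-Baxter Lie algebras}, Comm. Math. Phys. 383 (2021), 595--631.

\bibitem{Let} T. Letourmy, \emph{Homology and modules of Yetter--Drinfeld braces}, arXiv:2612.05564.

\bibitem{Lur} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

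\bibitem{Mol96} J. M. M{\o}ller, \emph{Rational isomorphisms of $p$-compact groups}, Topology 35 (1996), 201--225.

\bibitem{Mol07} J. M. M{\o}ller, \emph{$N$-determined $2$-compact groups, I, II}, Fund. Math. 195 and 196 (2007).

\bibitem{NR} A. Neeman and A. Ranicki, \emph{Noncommutative localisation in algebraic $K$-theory I}, Geom. Topol. 8 (2004), 1385--1425.

\bibitem{Nei} J. Neisendorfer, \emph{Lie algebras, coalgebras and rational homotopy theory for nilpotent spaces}, Pacific J. Math. 74 (1978), 429--460.

\bibitem{Q67} D. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem{Q69} D. Quillen, \emph{Rational homotopy theory}, Ann. of Math. 90 (1969), 205--295.

\bibitem{Ros} M. Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. 101 (1961), 211--223.

\bibitem{STS} M. A. Semenov-Tian-Shansky, \emph{What is a classical $r$-matrix?}, Funct. Anal. Appl. 17 (1983), 259--272.

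\bibitem{Skr} S. V. Skresanov, \emph{Rota-Baxter operators on compact simple Lie groups and algebras}, preprint, 2025.

\bibitem{Sul} D. Sullivan, \emph{Geometric topology: localization, periodicity and Galois symmetry}, $K$-Monographs in Math. 8, Springer, 2005.

\bibitem{TBGS} R. Tang, C. Bai, L. Guo and Y. Sheng, \emph{Homotopy Rota-Baxter operators, homotopy $\mathcal O$-operators and homotopy post-Lie algebras}, arXiv:1907.13504.

\bibitem{Val} B. Vallette, \emph{Homology of generalized partition posets}, J. Pure Appl. Algebra 208 (2007), 699--725.

\bibitem{WZ} K. Wang and G. Zhou, \emph{The minimal model of Rota-Baxter operad with arbitrary weight}, arXiv:2203.02960.

\bibitem{WY} D. White and D. Yau, \emph{Homotopical adjoint lifting theorem}, Appl. Categ. Structures 27 (2019), 385--426.

\end{thebibliography}

\end{document}
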